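# An elementary proof that the Samuel slope detects regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benito, Bravo and Encinas proved that the Samuel slope of a reduced, non-regular, excellent local ring is a rational number. Consequently, an excellent local ring has infinite slope exactly when its reduction is regular. We give a short proof using only the Hilbert basis theorem, the Artin–Rees lemma, and basic facts on completion and dimension. No theorem about the asymptotic Samuel function is assumed: even the rationality of its values, due to Rees and Nagata, receives a direct proof without valuations. The argument also determines when the slope is finite for an arbitrary Noetherian local ring.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring of dimension $d$ and embedding dimension $\operatorname{edim}R=d+t$. Its completion is $\widehat R$. For $x\in R$ put

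$$
\nu(x)=\sup\{n: x\in\mathfrak m^n\},\qquad
\bar\nu(x)=\lim_{n\to\infty}\frac{\nu(x^n)}{n}\in[0,\infty].
$$

The function $\bar\nu$ is the *asymptotic Samuel function* [S]. Consider the subspace

$$
V=\{x:\bar\nu(x)>1\}/\mathfrak m^2\ \subseteq\ \mathfrak m/\mathfrak m^2 .
$$

One has $\dim V\le t$ (see §2). The *Samuel slope* $\operatorname{sl}(R)$, introduced in [BBE1], is defined as follows.

- If $R$ is regular, that is, $t=0$, then $\operatorname{sl}(R)=\infty$.
- If $\dim V<t$, then $\operatorname{sl}(R)=1$.
- If $\dim V=t>0$, call $\gamma_1,\dots,\gamma_t\in\mathfrak m$ a *$\lambda$-sequence* if their classes form a basis of $V$. Then $\operatorname{sl}(R)$ is the supremum of $\min_i\bar\nu(\gamma_i)$ over all $\lambda$-sequences.

**Theorem A** (Benito–Bravo–Encinas [BBE2, Theorems 3.5 and 3.6, Corollary 3.7]). *Let $R$ be an excellent local ring.*

1. *If $R$ is reduced and not regular, then $\operatorname{sl}(R)\in\mathbb Q$.*
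2. *$\operatorname{sl}(R)=\operatorname{sl}(R_{\rm red})$.*
3. *$\operatorname{sl}(R)=\infty$ if and only if $R_{\rm red}$ is regular.*

The paper [BBE2] also compares the slope with invariants from resolution of singularities. Those separate results are not treated here.

### Previous proofs

Bravo, Encinas and Guillán-Rial [BEG] proved Theorem A for equidimensional rings containing a field. The only proof of the general case that I know in the literature is that of [BBE2]. It improves $\lambda$-sequences step by step, using:

- a reduction of $\mathfrak m$ generated by $d$ elements;
- Cohen's structure theorem, with three cases according to the characteristic;
- Cossart–Piltant expansions, to construct the corrections;
- a stability property from the proof of the finite generation theorem [BEG, Theorem 3.4], to make the corrections converge;
- Rees valuations, to obtain rationality.

### What is new

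The proof below uses none of these tools and never modifies a $\lambda$-sequence. For part (1), the only relevant property of a $\lambda$-sequence is that its members lie outside $\mathfrak m^2$. We show by the descending chain condition that $\bar\nu$ takes only finitely many values on $\mathfrak m\setminus\mathfrak m^2$ (§3).

That finiteness could also be deduced from Rees's valuation theorem together with his theorem on analytically unramified rings [R2]. Doing so would move the work into those theorems, and we use neither.

It then suffices to know that each finite value of $\bar\nu$ is rational. This is a classical theorem of Rees [R1] and Nagata [N], also assumed in [BBE2]. We prove it from the Hilbert basis theorem in §4, which a reader who accepts it may skip.

Parts (2) and (3) then follow from a formula for the slope in terms of Artinian quotients (§5). In fact we obtain a stronger statement.

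**Theorem B.** *Let $R$ be any Noetherian local ring.*

1. *If $\widehat R$ is reduced and $R$ is not regular, then $\operatorname{sl}(R)\in\mathbb Q$.*
2. *$\operatorname{sl}(R)=\operatorname{sl}(R_{\rm red})=\operatorname{sl}(\widehat R)$.*
3. *$\operatorname{sl}(R)$ is infinite if $(\widehat R)_{\rm red}$ is regular, and rational otherwise.*

Invariance under completion was already known; see [BBE1] and [BEG, Proposition 4.1].

## 2. Elementary rules

The sequence $\nu(x^n)$ is superadditive, so the limit defining $\bar\nu(x)$ exists. We have

$$
\begin{gathered}
\bar\nu(x)\ge\nu(x),\qquad \bar\nu(x^n)=n\bar\nu(x)\quad(n\ge1),\\
\bar\nu(xy)\ge\bar\nu(x)+\bar\nu(y),\qquad
\bar\nu(x+y)\ge\min\{\bar\nu(x),\bar\nu(y)\}.
\end{gathered}\tag{1}
$$

The first three rules are immediate. For the last, let $a$ be a real number less than the minimum. There is a constant $C$ such that $\nu(x^n)$ and $\nu(y^n)$ are at least $an-C$ for all $n\ge0$. The binomial theorem gives $\nu((x+y)^n)\ge an-2C$, so $\bar\nu(x+y)\ge a$.

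By (1), for real $a\geq 0$ the set

$$
I_a=\{x\in R:\bar\nu(x)\ge a\}
$$

is an ideal, and it contains $\mathfrak m^n$ whenever $n\ge a$.

Passing to a quotient of $R$ can only increase $\bar\nu$. Passing to $\widehat R$ preserves it, because $\mathfrak m^n\widehat R\cap R=\mathfrak m^n$.

Finally, we recall why $\dim V\le t$. If $\bar\nu(x)>1$, then $x^n\in\mathfrak m^{n+1}$ for some $n$. So $V$ consists of nilpotent elements of $G=\operatorname{gr}_{\mathfrak m}R$, and $\dim G/VG=\dim G=d$. The algebra $G/VG$ is generated over $R/\mathfrak m$ by $d+t-\dim V$ elements, so this number is at least $d$.

## 3. Finiteness

**Lemma 1.** *If $\bar\nu(x)=\infty$, then $x$ is nilpotent.*

*Proof.* This is standard. Suppose $x$ is not nilpotent; we show that $\bar\nu(x)<\infty$. After dividing by a prime not containing $x$, we may assume that $R$ is a domain and $x\ne0$. The Artin–Rees lemma gives $c$ with

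$$
\mathfrak m^k\cap xR\subseteq x\,\mathfrak m^{k-c}\qquad(k\ge c).
$$

Cancelling $x$ yields $\nu(xy)\le\nu(y)+c$ for all $y$. Hence $\nu(x^n)\le cn$, and $\bar\nu(x)\le c$. ∎

The next proof uses the argument of Chevalley's lemma on descending chains of ideals [C]. Producing a nilpotent element as a limit is also the last step of the proof in [BBE2]. Here the convergence comes from the descending chain condition alone.

**Proposition 2.** *If $\widehat R$ is reduced, then $\bar\nu(\mathfrak m\setminus\mathfrak m^2)$ is a finite set of real numbers.*

*Proof.* For each $j\ge2$ the ring $R/\mathfrak m^j$ is Artinian. So the descending chain $(I_n+\mathfrak m^j)_{n\in\mathbb N}$ is eventually equal to an ideal $K_j$. Taking $n$ large shows that

$$
K_j=K_{j+1}+\mathfrak m^j\qquad\text{and}\qquad K_j\subseteq I_j .
$$

Let $x_2\in K_2$. Choose successively $x_{j+1}\in K_{j+1}$ with $x_{j+1}-x_j\in\mathfrak m^j$, and let $z\in\widehat R$ be the limit. Since $x_j\in I_j$ and $z-x_j\in\mathfrak m^j\widehat R$, we have $\bar\nu(z)\ge j$ for every $j$. By Lemma 1, applied to the reduced ring $\widehat R$, we get $z=0$. Therefore $x_2\in\mathfrak m^2\widehat R\cap R=\mathfrak m^2$.

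Thus $K_2=\mathfrak m^2$, so $I_c\subseteq\mathfrak m^2$ for some integer $c$. In other words, $\bar\nu<c$ outside $\mathfrak m^2$.

Distinct values $a<c$ of $\bar\nu$ give distinct ideals $I_a$. These ideals form a chain and contain $\mathfrak m^c$. Since $R/\mathfrak m^c$ has finite length, there are only finitely many of them. ∎

## 4. Rationality

The idea of the next proof is borrowed from the theory of the Gröbner fan [MR]: finitely many strict inequalities between weights survive a small change of the weights.

**Lemma 3** (Rees, Nagata). *If $\bar\nu(x)<\infty$, then $\bar\nu(x)\in\mathbb Q$.*

*Proof.* Suppose that $\alpha=\bar\nu(x)$ is irrational; in particular $\alpha>0$. For $p=(i,j)\in\mathbb Z_{\ge0}^2$ put

$$
T_p=\mathfrak m^i x^j,\qquad w(p)=i+\alpha j .
$$

Then $T_pT_q=T_{p+q}$, and $\bar\nu\ge w(p)$ on $T_p$ by (1). The additive function $w$ is injective, and it takes only finitely many values below any given bound.

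*Step 1: perturb the weight.* Set

$$
L_p=T_p\cap\sum_{w(q)>w(p)}T_q .
$$

Then $\bigoplus_pL_p$ is a homogeneous ideal of the Noetherian bigraded ring $\bigoplus_pT_p=R[\mathfrak mX,xY]$. Choose finitely many homogeneous generators $g_k\in L_{p_k}$. Write each $g_k$ as a finite sum of elements of ideals $T_q$ with $w(q)>w(p_k)$.

Only finitely many strict inequalities occur here. They remain true for the weight $w'(i,j)=i+\beta j$ if we fix $\beta\in(0,\alpha)$ close enough to $\alpha$. Now $L_p=\sum_k T_{p-p_k}\,g_k$, the sum being over those $k$ with $p-p_k\in\mathbb Z_{\ge0}^2$. Since both weights are additive,

$$
L_p\subseteq\sum_{\substack{w(q)>w(p)\\ w'(q)>w'(p)}}T_q\qquad\text{for every }p. \tag{2}
$$

*Step 2: improve an optimal expression.* Since $\beta<\bar\nu(x)$, there are $n\ge1$ and $i>\beta n$ with $x^n\in\mathfrak m^i=T_{(i,0)}$. Fix this $n$. Then there exist finite expressions

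$$
x^n=\sum_{q\in S}f_q,\qquad\text{with } f_q\in T_q\text{ and }w'(q)>\beta n\text{ for all }q\in S. \tag{3}
$$

In any such expression $S$ is nonempty, since $x^n\neq0$. By (1),

$$
\min_{q\in S}w(q)\le\bar\nu(x^n)=\alpha n=w(0,n).
$$

This inequality is strict. Indeed, $w$ is injective, and $(0,n)\notin S$ because $w'(0,n)=\beta n$.

Being bounded, $\min_S w$ has only finitely many possible values. Choose an expression (3) for which it is largest, and let $p\in S$ be the unique index attaining the minimum. Since $x^n\in T_{(0,n)}$ and $w(0,n)>w(p)$, we have

$$
f_p=x^n-\sum_{q\in S\setminus\{p\}}f_q\ \in\ L_p .
$$

By (2), we may replace $f_p$ by a finite sum of terms for which both $w$ and $w'$ are larger. Collecting terms with the same index gives an expression (3) with larger $\min_S w$. This is a contradiction. ∎

## 5. Proofs of the theorems

**Proof of Theorem B(1).** If $\dim V<t$, the slope is $1$. Otherwise, the members of every $\lambda$-sequence lie in $\mathfrak m\setminus\mathfrak m^2$. By Proposition 2 and Lemma 3, the numbers $\min_i\bar\nu(\gamma_i)$ form a finite nonempty subset of $\mathbb Q$. The slope is its largest element. ∎

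**Proof of Theorem B(2).** We first claim that, in all three cases of the definition,

$$
\operatorname{sl}(R)=\sup\Big(\{1\}\cup\{a>1:\ \operatorname{edim}(R/I_a)=d\}\Big). \tag{4}
$$

For real $a>1$, let $V_a\subseteq V$ be the image of $I_a$ in $\mathfrak m/\mathfrak m^2$. Then $\operatorname{edim}(R/I_a)=d+t-\dim V_a$, so the condition in (4) says that $\dim V_a=t$.

- If $t=0$, it holds for every $a$.
- If $\dim V<t$, it holds for no $a$.
- If $\dim V=t>0$, it holds exactly when some $\lambda$-sequence has $\min_i\bar\nu(\gamma_i)\ge a$. Moreover, every $\lambda$-sequence has $\min_i\bar\nu(\gamma_i)>1$.

This proves (4).

Now let $(R',\mathfrak m')$ be $\widehat R$ or $R_{\rm red}$, with corresponding ideals $I'_a$. The map $R\to R'$ preserves $\bar\nu$. For $\widehat R$ this was noted in §2. For $R_{\rm red}$, suppose the image of $x^n$ lies in $\mathfrak m'^{\,k}$. Then $x^n$ is the sum of an element of $\mathfrak m^k$ and a nilpotent, so $n\bar\nu(x)\ge k$ by (1). Thus passing to $R_{\rm red}$ does not increase $\bar\nu$, and by §2 it does not decrease it.

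It follows that $R/I_a\to R'/I'_a$ is injective. It is also surjective, because $I_a'$ contains a power of $\mathfrak m'$ and $R$ maps onto every $R'/\mathfrak m'^{\,n}$. Since $\dim R'=d$, formula (4) gives $\operatorname{sl}(R')=\operatorname{sl}(R)$. ∎

**Proof of Theorem B(3).** By part (2), $R$ has the same slope as the complete reduced ring $(\widehat R)_{\rm red}$. If that ring is regular, its slope is $\infty$ by definition. Otherwise its slope is rational by part (1). ∎

**Proof of Theorem A.** Let $R$ be excellent and reduced. Then $R$ embeds in the finite product $\prod_{\mathfrak p}\kappa(\mathfrak p)$ of the residue fields at its minimal primes. By flatness, $\widehat R$ embeds in $\prod_{\mathfrak p}\widehat R\otimes_R\kappa(\mathfrak p)$. These formal fibres are regular by the definition of excellence, so $\widehat R$ is reduced. Hence part (1) follows from Theorem B(1).

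Part (2) is contained in Theorem B(2).

For part (3), the ring $R_{\rm red}$ is excellent and has the same slope as $R$. That slope is infinite if $R_{\rm red}$ is regular, and rational otherwise by part (1). ∎

**Remark.** The completion in Theorem B(3) cannot be omitted. By a theorem of Lech [L], every complete Noetherian local ring of positive depth containing a field is the completion of a Noetherian local domain. Take such a domain $R$ with $\widehat R=\mathbb C[[X,Y]]/(Y^2)$. It is reduced and not regular, yet $\operatorname{sl}(R)=\infty$ by Theorem B(3). So parts (1) and (3) of Theorem A fail for general Noetherian local rings.
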